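\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bd}{\mathbf{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[]{Quintic Forms in Seven Variables\\ have Solvable Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every quintic form in seven variables over a perfect field has a
non-trivial zero in a solvable extension. In characteristic $5$ we prove that
six variables suffice, which is best possible.
\end{abstract}
\maketitle
\tableofcontents

\part{Introduction}

\section{Summary of Results}

By the theorem of Abel and Ruffini, a binary quintic form need not have a zero
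expressible by radicals. This obstruction disappears when the form has enough
variables, as follows from methods going back to Hamilton \cite{Hamilton},
Sylvester \cite{Sylvester}, Segre \cite{Segre} and Brauer \cite{Brauer}. In this
paper we determine the number of variables at which it disappears, exactly in
characteristic $5$ and to within one in every other characteristic.

\bigskip

Let $K$ be a perfect field. Write $\Omega$ for its \textbf{solvable closure},
the compositum in $\overline{K}$ of all finite Galois extensions of $K$ with
solvable group. A \textbf{solvable zero} of a form $F \in K[x_1,\dots,x_n]$ is a
non-zero vector $x \in \Omega^n$ with $F(x)=0$. Likewise, a \textbf{solvable
point} of a variety over $K$ is an $\Omega$-point.

P\'al \cite{Pal} showed that curves of genus $0$, $2$, $3$ and $4$ always have
solvable points, and constructed curves of higher genus that have none.
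\c{C}iperiani and Wiles \cite{CW} treated a large class of genus $1$ curves over
$\Q$. Wooley \cite{Wooley} obtained solvable points on varieties whose dimension
is doubly exponential in their degree. G\'omez-Gonz\'ales and Wolfson \cite{GW}
gave polynomial bounds for systems of quadrics, cubics and quartics. A single
form of degree at most $4$ in two variables already has a solvable zero, so the
first interesting hypersurfaces are the quintics.

\begin{thm}\label{thm:quintic}
Let $F$ be a quintic form in $n \ge 7$ variables over a perfect field. Then $F$
has a solvable zero.
\end{thm}

Five variables are not enough, because of norm forms (Lemma~\ref{lem:norm}). The
natural guess for the correct number is six, where smooth quintic hypersurfaces
become Fano. \emph{We fall one variable short of this in general}: we do not
know whether quintic forms in six variables always have solvable zeros. In
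characteristic $5$ we can answer the question.

\begin{thm}\label{thm:char5}
Let $F$ be a quintic form in $n \ge 6$ variables over a perfect field of
characteristic $5$. Then $F$ has a solvable zero. The statement is false for
$n=5$.
\end{thm}

To explain the proofs we recall the classical argument. Fix a vector $x$ with
$F(x)\ne 0$, and expand
\begin{equation}\label{eqn:quintic}
F(sx+y)=F_0\,s^5+F_1(y)\,s^4+F_2(y)\,s^3+F_3(y)\,s^2+F_4(y)\,s+F_5(y),
\end{equation}
where $F_j$ is a form of degree $j$.
\begin{enumerate}
\item[Step I] (linear spaces): by solving equations of degree at most $4$, one
finds a line on which $F_1$, $F_2$ and $F_3$ vanish.
\item[Step II] (slicing): one finds a zero $y$ of the quartic $F_4$ on this line.
\item[Step III] (a fifth root): for this $y$, the polynomial \eqref{eqn:quintic}
is a pure quintic in $s$.
\end{enumerate}
With the estimates of Section~\ref{sec:low} this works in ten variables, and we
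know of no smaller bound in the literature. Our observation is that Step III can
be carried out with de Moivre's quintic $s^5-5as^3+5a^2s-b$. The extra parameter
$a$ removes the quadric $F_2$ from Step I. In Step II it merely replaces $F_4$
by another quartic, namely $5F_0F_4-F_2^2$. What is left of Step I is to find a
line on a cubic hypersurface.

Sections~\ref{sec:closure} and~\ref{sec:low} contain the background that we
need. Theorem~\ref{thm:quintic} is proved in Section~\ref{sec:moivre} and
Theorem~\ref{thm:char5} in Section~\ref{sec:char5}. The argument also applies to
a quintic in the presence of other equations, and in Section~\ref{sec:sextic} we
use this to treat the next degree.

\begin{thm}\label{thm:sextic}
Let $F$ be a sextic form in $n \ge 26$ variables over a perfect field of
characteristic $\ne 2$. Then $F$ has a solvable zero.
\end{thm}

For a quintic in six variables, our Step I would ask for a line on a cubic
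threefold. In Section~\ref{sec:six} we show that cubic threefolds need not
contain lines over $\Omega$.

\part{Background}

\section{The Solvable Closure}\label{sec:closure}

The field $\Omega$ is perfect. It contains all roots of unity, and so is
infinite.

\begin{lem}\label{lem:closed}
A polynomial in $\Omega[s]$ with solvable Galois group splits over $\Omega$. In
particular, this holds for polynomials of degree at most $4$, and for $s^m-b$.
\end{lem}
\begin{proof}
The coefficients lie in a finite solvable Galois extension $K^\prime/K$. After
enlarging $K^\prime$ inside $\Omega$, we may assume that the splitting field $L$
of the polynomial over $K^\prime$ has solvable group. The Galois closure of $L/K$
is the compositum of the conjugates of $L$, and each of these is a solvable
Galois extension of $K^\prime$. The Galois closure is therefore solvable over
$K$, and $L \subset \Omega$.
\end{proof}

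\begin{lem}\label{lem:norm}
Let $d \ge 5$, and let $L/K$ be an extension of degree $d$ whose Galois closure
has group $S_d$. Then $\Gal(\overline{K}/\Omega)$ permutes the $d$ embeddings of
$L$ through $A_d$. The form $\Norm_{L/K}$, of degree $d$ in $d$ variables, has no
solvable zero.
\end{lem}
\begin{proof}
The largest solvable quotient of $S_d$ is $S_d/A_d$, which gives the first
assertion. As $A_d$ is transitive, $L \otimes_K \Omega$ is a field, and its
non-zero elements have non-zero norm.
\end{proof}

\section{Systems of Forms of Degree at most $4$}\label{sec:low}

This section is an instance of Sylvester's method of obliteration
\cite{Sylvester}; see also \cite{Segre} and \cite{GW}. We give proofs because we
need the precise constants.

Let $\bd=(d_1,\dots,d_r)$ be an unordered list of positive integers, possibly
empty. We write $2^3$ for $2,2,2$, and so on. A \textbf{system of type $\bd$} is
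a collection of forms of degrees $d_1,\dots,d_r$ on a finite-dimensional
$\Omega$-vector space $V$. The forms are allowed to be zero. We define $N(\bd)$
and $M(\bd)$ to be the least integers with the following properties (or $\infty$
if there are none).
\begin{itemize}
\item If $\dim V \ge N(\bd)$, every system of type $\bd$ has a non-zero common
zero.
\item If $\dim V \ge M(\bd)$, every system of type $\bd$ vanishes on some
$2$-dimensional subspace.
\end{itemize}
Thus $N(\emptyset)=1$, $M(\emptyset)=2$ and $N(\bd)\le M(\bd)$. Neither number
decreases when entries are added to $\bd$.

Let $G$ be a form of degree $d$ on $V$, and let $x \in V$. The \textbf{polars}
of $G$ at $x$ are the forms $G_j$, of degree $j$, defined by
\[
G(sx+y)=\sum_{j=0}^d G_j(y)\, s^{d-j}.
\]
We have $G_0=G(x)$ and $G_d=G$. Putting $y=x$ gives
\begin{equation}\label{eqn:euler}
G_j(x)=\binom{d}{j}\, G(x).
\end{equation}
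If $G(x)=0$ and $G_1(y)=\dots=G_d(y)=0$, then $G$ vanishes on the span of $x$ and
$y$. We denote by $\bd^\prime$ the list obtained from $\bd$ by replacing each
entry $d$ with $1,2,\dots,d$. The polars of positive degree of a system of type
$\bd$ form a system of type $\bd^\prime$.

\begin{lem}\label{lem:rules}
For every $\bd$ we have
\begin{enumerate}
\item[(i)] $N(\bd,1) \le N(\bd)+1$ and $M(\bd,1) \le M(\bd)+1$;
\item[(ii)] $N(\bd,e) \le M(\bd)$ for $1 \le e \le 4$;
\item[(iii)] $M(\bd) \le N(\bd^\prime)+1$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), restrict to the kernel of the linear form. For (ii), choose a
$2$-dimensional subspace on which the forms of type $\bd$ vanish. The remaining
form restricts to a binary form of degree at most $4$, which has a non-trivial
zero by Lemma~\ref{lem:closed}.

For (iii), suppose $\dim V \ge N(\bd^\prime)+1$. As $\bd$ is contained in
$\bd^\prime$, the system has a zero $x \ne 0$. Let $W$ be a complement to
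$\Omega x$ in $V$. The polars at $x$ of positive degree have a common zero
$y \ne 0$ in $W$, and the system vanishes on the span of $x$ and $y$.
\end{proof}

\begin{lem}\label{lem:quadrics}
We have $N(2^2) \le 3$ and $N(2^4) \le 9$.
\end{lem}
\begin{proof}
Consider two ternary quadratic forms. If they are coprime, they cut out a
subscheme of $\PP^2$ of length $4$. This has a closed point of degree at most
$4$, which is an $\Omega$-point by Lemma~\ref{lem:closed}. Otherwise they have a
common factor over $\Omega$ of degree $1$ or $2$, and this factor has a
non-trivial zero. Hence $N(2^2) \le 3$.

Now let $Q_1,\dots,Q_4$ be quadratic forms on $V$, where $\dim V \ge 9$. Choose a
common zero $x_1 \ne 0$ of $Q_1$ and $Q_2$. The vectors orthogonal to $x_1$ for
the bilinear forms of both $Q_1$ and $Q_2$ form a subspace of dimension at least
$7$, which contains $x_1$. Let $V_1$ be a complement to $\Omega x_1$ in it, so
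that $\dim V_1 \ge 6$. Repeating this in $V_1$ gives a common zero $x_2$ and a
subspace $V_2$ of dimension at least $3$. In $V_2$ there is a third common zero
$x_3$. Both $Q_1$ and $Q_2$ vanish on the $3$-dimensional span of $x_1$, $x_2$,
$x_3$, and this span contains a non-trivial common zero of $Q_3$ and $Q_4$.
\end{proof}

\begin{prop}\label{prop:lines}
We have
\[
M(2) \le 4, \qquad M(3) \le 6, \qquad M(2,3) \le 9, \qquad M(2,3^2) \le 23.
\]
\end{prop}
\begin{proof}
Each line below is obtained by applying parts (iii), (i) and, where needed, (ii)
of Lemma~\ref{lem:rules}. The last inequality in the line comes from
$M(\emptyset)=2$, from Lemma~\ref{lem:quadrics}, or from an earlier line.
\begin{align*}
M(2) &\le 1+N(1,2) \le 2+M(\emptyset) \le 4,\\
M(3) &\le 1+N(1,2,3) \le 2+M(2) \le 6,\\
M(2^2) &\le 1+N(1^2,2^2) \le 3+N(2^2) \le 6,\\
M(2,3) &\le 1+N(1^2,2^2,3) \le 3+M(2^2) \le 9,\\
M(2^4) &\le 1+N(1^4,2^4) \le 5+N(2^4) \le 14,\\
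M(2^3,3) &\le 1+N(1^4,2^4,3) \le 5+M(2^4) \le 19,\\
M(2,3^2) &\le 1+N(1^3,2^3,3^2) \le 4+M(2^3,3) \le 23. \qedhere
\end{align*}
\end{proof}

\noindent\textbf{Remark.} In characteristic $\ne 5$, the classical Steps I--III
give $N(5) \le M(1,2,3) \le 10$. This is the bound quoted in the introduction.

\part{Quintics and Sextics}

\section{De Moivre's Quintic: Proof of Theorem~\ref{thm:quintic}}
\label{sec:moivre}

In this section $K$ has characteristic $\ne 5$. The remaining case of
Theorem~\ref{thm:quintic} is contained in Theorem~\ref{thm:char5}, whose proof is
independent of this section. We shall establish a more general statement.

\begin{prop}\label{prop:main}
For every $\bd$ we have $N(\bd,5) \le M(\bd^\prime,3)+1$.
\end{prop}

Before proving the proposition, we deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:quintic}]
Take $\bd$ to be empty. Propositions~\ref{prop:main} and~\ref{prop:lines} give
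$N(5) \le M(3)+1 \le 7$.
\end{proof}

The following lemma is due to de Moivre.

\begin{lem}\label{lem:moivre}
Let $c_0$, $c_2$, $c_4$, $c_5 \in \Omega$ satisfy $c_0 \ne 0$ and
$5c_0c_4=c_2^2$. Then $c_0s^5+c_2s^3+c_4s+c_5$ has a root in $\Omega$.
\end{lem}
\begin{proof}
Put $a=-c_2/(5c_0)$ and $b=-c_5/c_0$. Then $c_4/c_0=5a^2$, and the equation
becomes
\[
s^5-5as^3+5a^2s=b.
\]
If $a=0$ we take a fifth root of $b$. Suppose $a \ne 0$. By
Lemma~\ref{lem:closed} there are $w$, $u \in \Omega$ with $w^2-bw+a^5=0$ and
$u^5=w$. These are non-zero. For $s=u+a/u$ we find
\[
s^5-5as^3+5a^2s=u^5+\frac{a^5}{u^5}=w+\frac{a^5}{w}=b. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\mathcal{S}$ be a system of type $\bd$ and $F$ a quintic form on $V$, where
$\dim V \ge M(\bd^\prime,3)+1$. This number is at least $N(\bd)$, so
$\mathcal{S}$ has a zero $x \ne 0$. If $F(x)=0$ we are finished. Suppose
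$F(x) \ne 0$, and let $F_0,\dots,F_5$ be the polars of $F$ at $x$, as in
\eqref{eqn:quintic}.

Consider the polars at $x$, of positive degree, of the members of $\mathcal{S}$,
together with $F_1$ and $F_3$. They form a system of type $(\bd^\prime,3,1)$. By
part (i) of Lemma~\ref{lem:rules}, this system vanishes on a $2$-dimensional
subspace $U \subset V$. The form
\[
5F_0F_4-F_2^2
\]
is homogeneous of degree $4$, because $F_0$ is a constant. It therefore has a
zero $y \ne 0$ in $U$. For this $y$ we have
\[
F(sx+y)=F_0\,s^5+F_2(y)\,s^3+F_4(y)\,s+F_5(y), \qquad 5F_0F_4(y)=F_2(y)^2 .
\]
Lemma~\ref{lem:moivre} gives $s \in \Omega$ with $F(sx+y)=0$. The members of
$\mathcal{S}$ vanish on the span of $x$ and $y$, so $sx+y$ is a common zero of
$\mathcal{S}$ and $F$.

It remains to check that $sx+y \ne 0$. By \eqref{eqn:euler} we have
$F_1(x)=5F(x) \ne 0$, whereas $F_1(y)=0$ and $y \ne 0$. Thus $x$ and $y$ are
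linearly independent.
\end{proof}

One solvable point produces many others. The next statement holds in any
characteristic.

\begin{cor}
Let $X \subset \PP^m$ be a geometrically integral quintic hypersurface over a
perfect field, with $m \ge 6$. If $X$ is not a cone, then its solvable points are
Zariski dense.
\end{cor}
\begin{proof}
Theorem~\ref{thm:quintic} gives a point $P \in X(\Omega)$. As $X$ is not a cone,
the multiplicity $\mu$ of $X$ at $P$ satisfies $1 \le \mu \le 4$. A general line
through $P$ meets $X \setminus \{P\}$ in a scheme of length $5-\mu$. If the line
is defined over $\Omega$, the points of this scheme are $\Omega$-points by
Lemma~\ref{lem:closed}. Since $\Omega$ is infinite, projection from $P$ maps
$X(\Omega) \setminus \{P\}$ onto a dense subset of $\PP^{m-1}$. The closure of
$X(\Omega)$ thus has dimension $m-1$, and so equals $X$.
\end{proof}

\section{Characteristic $5$: Proof of Theorem~\ref{thm:char5}}\label{sec:char5}

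Let $K$ have characteristic $5$, and let $F$ be a quintic form on $V=\Omega^n$
with $n \ge 6$. We may suppose that $F(x) \ne 0$ for some $x \in V$. Let $W$ be a
complement to $\Omega x$. By Lemma~\ref{lem:rules} and
Proposition~\ref{prop:lines},
\[
N(1,2,3) \le 1+M(2) \le 5 \le \dim W .
\]
The polars $F_1$, $F_2$, $F_3$ at $x$ therefore have a common zero $y \ne 0$ in
$W$, and
\[
F(sx+y)=F(x)\,(s^5+as+b)
\]
for some $a$, $b \in \Omega$.

If $a=0$ this polynomial has a root in the perfect field $\Omega$. If $a \ne 0$
it is separable, and its roots form a coset of the additive group $R$ of roots of
$s^5+as$. The group $R$ has order $5$, and lies in $\Omega$ by
Lemma~\ref{lem:closed} applied to $s^4+a$. The Galois group of $s^5+as+b$ over
$\Omega$ thus acts by translations by elements of $R$, and is abelian. Applying
Lemma~\ref{lem:closed} again, we obtain a root $s \in \Omega$. In both cases
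$sx+y$ is a solvable zero of $F$.

For the last assertion of the theorem, let $K$ be the perfect closure of
$\F_5(a_1,\dots,a_5)$, where the $a_i$ are indeterminates. The polynomial
$s^5+a_1s^4+\dots+a_5$ has Galois group $S_5$ over $K$. Lemma~\ref{lem:norm}
gives a quintic form in five variables with no solvable zero.

\section{Sextic Forms: Proof of Theorem~\ref{thm:sextic}}\label{sec:sextic}

\begin{lem}\label{lem:35}
In every characteristic, $N(3,5) \le 25$.
\end{lem}
\begin{proof}
If the characteristic is not $5$, then Propositions~\ref{prop:main}
and~\ref{prop:lines} give
\[
N(3,5) \le M(1,2,3^2)+1 \le M(2,3^2)+2 \le 25.
\]

Suppose the characteristic is $5$. Let $G$ be a cubic and $H$ a quintic on $V$,
where $\dim V \ge 25$. Choose $x \ne 0$ with $G(x)=0$. We may assume that
$H(x) \ne 0$. The polars $G_1$, $G_2$, $G_3$, $H_1$, $H_2$, $H_3$ at $x$ form a
system of type $(1^2,2^2,3^2)$. From the proof of Proposition~\ref{prop:lines},
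\[
N(1^2,2^2,3^2) \le 2+M(2^3,3) \le 21 .
\]
These polars therefore have a common zero $y \ne 0$ in a complement to
$\Omega x$. Then $G$ vanishes on the span of $x$ and $y$, and $H(sx+y)$ has a
root $s \in \Omega$ by the argument of Section~\ref{sec:char5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sextic}]
We may choose $x$ with $F(x) \ne 0$. Let $F_0,\dots,F_6$ be the polars of $F$ at
$x$. Lemmas~\ref{lem:rules} and~\ref{lem:35} give $N(1,3,5) \le 26$, so $F_1$,
$F_3$ and $F_5$ have a common zero $y \ne 0$. Then
\[
F(sx+y)=F_0\,s^6+F_2(y)\,s^4+F_4(y)\,s^2+F_6(y)
\]
is a cubic in $s^2$, and has a root $s \in \Omega$. By \eqref{eqn:euler} we have
$F_1(x)=6F(x)$ and $F_3(x)=20F(x)$. These are not both zero, as the
characteristic is not $2$. Hence $y$ is not a multiple of $x$, and $sx+y \ne 0$.
\end{proof}

\part{Further Directions}

\section{Quintic Fourfolds}\label{sec:six}

The case left open by Theorem~\ref{thm:quintic} occupies a special position. A
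Fano complete intersection of dimension at most $4$, with degrees $d_i \ge 2$,
satisfies $\sum (d_i-1) \le 4$ and is defined in at least $1+\sum d_i$ variables.
For $e \le 4$, Section~\ref{sec:low} gives
\[
N(e) \le 2, \quad N(2,e) \le 4, \quad N(3,3) \le 6, \quad N(2^2,e) \le 6, \quad
N(2^4) \le 9 .
\]
Hence all of these varieties have solvable points, with the possible exception of
the quintic fourfolds.

The proof of Proposition~\ref{prop:main} produces a solvable point on a quintic
fourfold $F=0$ whenever, for some $x$ with $F(x) \ne 0$, the cubic threefold
$F_1=F_3=0$ contains a line defined over $\Omega$. The following shows that this
cannot be guaranteed by a statement about all cubic threefolds.

\begin{prop}
There is a cubic threefold over $\Q$ that contains no line defined over a
solvable extension. Consequently $M(3)=6$ when $K=\Q$.
\end{prop}
\begin{proof}
Let $L$ be a sextic field whose Galois closure has group $S_6$, and let $Y$ be
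the cubic threefold $\Tr(z)=\Tr(z^3)=0$ in $\PP(L)$. Over $\overline{\Q}$ this is
the Segre cubic $\sum z_i=\sum z_i^3=0$. By Lemma~\ref{lem:norm},
$\Gal(\overline{\Q}/\Omega)$ permutes the six coordinates through $A_6$. We use
three known facts.
\begin{itemize}
\item The singular points of $Y$ are the ten points obtained from
$(1:1:1:-1:-1:-1)$ by permuting coordinates \cite{Dolgachev}.
\item The scheme of lines on $Y$ has $21$ irreducible components. They form two
$S_6$-orbits, one of fifteen planes and one of six del Pezzo surfaces, and $S_6$
acts on the latter through an outer automorphism \cite{Dolgachev}.
\item The scheme of lines on a cubic hypersurface is smooth at every line
contained in the smooth locus of the hypersurface \cite{AK}.
\end{itemize}
Let $\ell \subset Y$ be a line defined over $\Omega$. The singular points form a
single $A_6$-orbit and are not collinear, so $\ell$ contains none of them. Thus
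$\ell$ lies on exactly one component of the scheme of lines, and this component
is stable under $A_6$. Its $S_6$-orbit then has at most two elements, which is a
contradiction. Hence $M(3)>5$, and Proposition~\ref{prop:lines} gives $M(3)=6$.
\end{proof}

This does not give a quintic fourfold without solvable points. It shows that a
proof in six variables along the present lines would have to make use of the
freedom in the choice of $x$.

\end{document}
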